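\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={6.5in,9in},centering]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\vi}{\mathbf{i}}
\newcommand{\vr}{\mathbf{r}}
\newcommand{\vp}{\mathbf{p}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\cl}{\mathrm{cl}}

\title{Sharp timing bounds for arbitrary chemical reaction networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Doty proved that a chemical reaction network (CRN) that respects finite density, started from a dense configuration, produces every producible species in constant time with high probability. We remove both hypotheses and obtain matching upper and lower bounds.

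For every CRN and species $S$ we construct a polynomial $\Phi$ in the initial counts, the inverse volume $1/n$, and the time $t$. From every configuration of at most $n$ molecules that lacks $S$, the probability that $S$ has not appeared by time $t$ is $\exp(-(1+O(t))\Phi)$, for all $t$ up to a constant $t_0$. Consequently Doty's theorem holds for all CRNs, which answers a question of his, and its constant time improves to $\Theta(n^{-1/d})$ for an explicit integer $d$. Under finite density $t_0$ is arbitrary, and we characterize the initial configurations for which his conclusion holds. With neither hypothesis, production by a later fixed time is undecidable. Finally, we determine to within one state how many states a leaderless population protocol needs in order to act as a timer.
\end{abstract}

\section{Introduction}

\subsection{Background of the field}

A chemical reaction network (CRN) is a finite list of reactions, such as $X+Y\to X+Z$, acting on the molecules of a well-mixed solution. Under stochastic mass-action kinetics~\cite{Gil} it is a continuous-time Markov chain. Population protocols are CRNs in which every reaction turns two molecules into two molecules.

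Both models compute quickly when given a \emph{leader}, a species with initial count one~\cite{AAE,SCWB}. One use of a leader is to build a \emph{timer}: a system that can produce a signal, but is likely to withhold it for a time that grows with the population size $n$.

Doty~\cite{Doty} ruled out timers under two hypotheses. The CRN must respect \emph{finite density}, so that $n$ molecules never become more than $O(n)$. The initial configuration must be \emph{dense}, so that each species present has count $\Omega(n)$. He showed that then, at some constant time, all producible species have count $\Omega(n)$, except with probability $2^{-\Omega(n)}$. This theorem underlies the time lower bounds for stable leader election and leaderless computation~\cite{DS,BDS}. He asked whether a CRN violating finite density, for instance through the explosive reaction $2X\to3X$, could be a counterexample. He also asked for a characterization of the systems that obey the theorem.

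\subsection{Focus of this paper}

Our main result, Theorem~\ref{thm-main}, applies to every CRN and every initial configuration that fits in the volume. It says that at short times the production of a species $S$ is governed by one computable polynomial $\Phi$. If $T_S$ is the time at which $S$ first appears, then
\[
 -\ln\Pr[T_S>t]=(1+O(t))\,\Phi ,
\]
and $\Omega(\Phi)$ copies of $S$ are present at time $t$ except with probability $e^{-\Omega(\Phi)}$. The constants depend only on the CRN. The same formula therefore covers the case in which $S$ is unlikely to appear, the case in which it is exponentially unlikely not to appear, and everything in between. It has three consequences.

\begin{enumerate}
\item No CRN is a counterexample to Doty's theorem. More precisely, his conclusion holds at a small constant time exactly when the species of count $\Omega(n)$ generate all producible species. Under finite density the same criterion applies at every constant time.
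\item From a dense configuration, a new species appears at time $\Theta(n^{-1/d})$, where $d$ is the length of its shortest derivation. The rescaled time has a Weibull limit.
\item Under finite density, a CRN is a timer for $S$ exactly when $\Phi\to0$ at $t=1$. A timer whose initial configuration is dense apart from $O(1)$ leaders has delay $\Omega(\log n)$.
\end{enumerate}

One would like the theorem for all CRNs at \emph{all} constant times. We show that this is false, even for bimolecular CRNs, and that for general CRNs no computable criterion can replace it.

Later work extended Doty's argument to population protocols with more states. Alistarh, Aspnes, Eisenstat, Gelashvili, and Rivest~\cite{AAEGR} allowed $\frac12\log\log n$ states, and Doty and Eftekhari~\cite{DE} treated uniform protocols with unbounded memory. Recently G\k{a}sieniec, Grodzicki, and Stachowiak~\cite{GGS} proved a density lemma for arbitrary configurations, which follows the states generated by a populous subset. They deduced lower bounds of $\log_2\log n-O(1)$ states for phase clocks and related tasks, and gave protocols with $O(\log\log n)$ states. We show that a timer started from a single state is impossible with at most $\log_2\log_2n-\frac14$ states, and possible with $\lceil\log_2\log_2n+\frac12\rceil$ states. For the number of stages in Doty's argument we find the exact additive constant in the threshold.

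Several other results are close to ours. Vol'pert~\cite{Vol} showed that producible species immediately acquire positive concentration in the deterministic model. With Kurtz's limit theorem~\cite{Kur}, this already gives a qualitative form of the dense case without finite density. It does not give the law of $T_S$, and it does not see species of count $o(n)$. Lawley~\cite{Law} proved the Weibull limit for independent random walkers, which corresponds to reactions of the form $X\to Y$. Our bounds resemble Janson's inequality for random subsets~\cite{Jan}, and our construction of $\Phi$ is a weighted version of the backward algorithm for Petri net coverability~\cite{ACJT}.

Section~\ref{sec-prelim} fixes the model. Section~\ref{sec-main} contains the main theorem and its consequences. Section~\ref{sec-explode} shows that its restriction on time is necessary, and Section~\ref{sec-states} lets the number of states grow. Section~\ref{sec-concl} lists what remains open. The appendices contain the combinatorial lemmas and Chernoff bounds.

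\section{Preliminaries}\label{sec-prelim}

\subsection{Chemical reaction networks}

A \emph{CRN} $\calC=(\Lambda,R)$ consists of a finite set $\Lambda$ of species and a finite set $R$ of \emph{reactions} $\beta=(\vr,\vp,k)$. Here $\vr,\vp\in\N^\Lambda$ list the reactants and products, and $k>0$ is the rate constant (equal to $1$ when omitted). Any number of reactants is allowed. A species $S$ is a \emph{product} of $\beta$ if $\vp(S)>0$.

A \emph{configuration} is a vector $\vc\in\N^\Lambda$, with total count $\|\vc\|$ and support $[\vc]$. Inequalities and minima of vectors are coordinatewise. If $\vr\le\vc$, then $\beta$ is \emph{applicable} and leads to $\vc-\vr+\vp$. We write $\binom{\vc}{\vu}=\prod_{X\in\Lambda}\binom{\vc(X)}{\vu(X)}$ for the number of sets of molecules in $\vc$ that have composition $\vu$.

The set $\Lambda^*_\vi$ of species \emph{producible} from $\vi$ consists of those present in some configuration reachable from $\vi$. Following~\cite{Doty}, $\calC$ \emph{respects finite density} if there is $\hat c$ such that $\|\vc\|\le\hat c\|\vi\|$ whenever $\vc$ is reachable from $\vi$. Let $[\vi]_\alpha=\{X:\vi(X)\ge\alpha\|\vi\|\}$. We call $\vi$ \emph{$\alpha$-dense} if $[\vi]_\alpha=[\vi]$.

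Let $\Delta\subseteq\Lambda$. Put $\Lambda_0=\Delta$, and obtain $\Lambda_{j+1}$ from $\Lambda_j$ by adding the products of every reaction whose reactants lie in $\Lambda_j$. Let $\cl(\Delta)=\bigcup_j\Lambda_j$, so that $\Lambda^*_\vi\subseteq\cl([\vi])$. The \emph{depth} of $S\in\cl(\Delta)$ is the least $j$ with $S\in\Lambda_j$. It is less than $|\Lambda|$ when $\Delta\ne\emptyset$.

A \emph{derivation} of $S$ from $\Delta$ starts with one molecule of $S$. Each step replaces one molecule by the reactants of a reaction that has it as a product, and at the end only species in $\Delta$ remain. Let $d_\Delta(S)$ be the least number of steps. It is finite exactly when $S\in\cl(\Delta)$.

\subsection{Kinetic model}

The volume is a positive integer $n$. Reaction $\beta=(\vr,\vp,k)$ occurs at rate
\[
 \rho_\beta(\vc)=k\,n^{1-\|\vr\|}\binom{\vc}{\vr}.
\]
This defines a Markov chain $\bX_t$ with $\bX_0=\vi$ and generator
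$Lf(\vc)=\sum_\beta\rho_\beta(\vc)\,(f(\vc-\vr+\vp)-f(\vc))$.
Write $\#_tS=\bX_t(S)$ and $T_S=\inf\{t:\#_tS>0\}$. The chain may explode, that is, perform infinitely many reactions in finite time. From then on we declare all counts to be $0$.

For $M\ge1$, let $B_M=\{\vc:\|\vc\|\le Mn\}$, and let $\tau_M$ be the first time at which the chain leaves $B_M$. We use Dynkin's formula~\cite{EK} in the following form. If $\tau$ is the exit time from a finite set and $F(\vc,s)$ is continuously differentiable in $s$, then
\[
 F(\bX_{s\wedge\tau},s\wedge\tau)-\int_0^{s\wedge\tau}(\partial_sF+LF)(\bX_v,v)\,dv
\]
is a martingale. Here $\wedge$ denotes the minimum.

\section{CRNs started from arbitrary configurations}\label{sec-main}

We first define the polynomial. For $\vu\in\N^\Lambda$ and $g\in\N$, the \emph{monomial} with \emph{exponent} $(\vu,g)$ is
\[
 f_{\vu,g}(\vc)=n^{1-g-\|\vu\|}\binom{\vc}{\vu}.
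\]
A \emph{form} is a finite sum of monomials with positive coefficients that do not depend on $n$. For example, $\rho_\beta=kf_{\vr,0}$. We split the effect of a reaction into the arrival of its products and the departure of its reactants:
\[
 A_\beta f(\vc)=\rho_\beta(\vc)\big(f(\vc-\vr+\vp)-f(\vc-\vr)\big),\qquad
 D_\beta f(\vc)=\rho_\beta(\vc)\big(f(\vc)-f(\vc-\vr)\big).
\]
Both are $0$ if $\beta$ is not applicable, and $L=\sum_\beta(A_\beta-D_\beta)$. Vandermonde's identity, together with $\binom{\vc}{\vr}\binom{\vc-\vr}{\vu-\vw}=\binom{\vr+\vu-\vw}{\vr}\binom{\vc}{\vr+\vu-\vw}$, gives
\begin{equation}\label{eq-A}
 A_\beta f_{\vu,g}=k\sum_{\mathbf 0\ne\vw\le\min(\vu,\vp)}\binom{\vp}{\vw}\binom{\vr+\vu-\vw}{\vr}\,f_{\vr+\vu-\vw,\;g+\|\vw\|-1}.
\end{equation}
Thus $A_\beta$ maps forms to forms.

Fix a species $S$, and let $R_S$ be the set of reactions having $S$ as a product. Define forms
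\[
 \phi_0(\vc)=\vc(S),\qquad \phi_1=\sum_{\beta\in R_S}\rho_\beta,\qquad
 \phi_{m+1}=\sum_{\beta\notin R_S}A_\beta\phi_m\quad(m\ge1).
\]
Let $K\ge1$ be the least integer such that every exponent of $\phi_{K+1}$ dominates (is coordinatewise at least) an exponent of one of $\phi_1,\dots,\phi_K$. It exists by Lemma~\ref{lem-K}. Put
\[
 \Phi_S(\vc,t)=\sum_{m=0}^K\frac{t^m}{m!}\,\phi_m(\vc).
\]
This polynomial is computed from $\calC$ by finitely many applications of~\eqref{eq-A}.

For instance, take the reactions $X\to2Y$ and $2Y\to S$, started from $x$ copies of $X$. Then
\[
 \Phi_S=\frac{xt^2}{2n}+\frac{2x(x-1)t^3}{3n}.
\]
The first term accounts for two copies of $Y$ with the same parent, and the second for two copies with different parents.

\begin{thm}\label{thm-main}
Let $\calC=(\Lambda,R)$ be any CRN and let $S\in\Lambda$. There are constants $t_0,C,\delta>0$ such that the following hold for every volume $n$, every initial configuration $\vi$ with $\|\vi\|\le n$, and every $t\in(0,t_0]$, where $\Phi=\Phi_S(\vi,t)$.
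\begin{enumerate}
\item[(a)] If $\vi(S)=0$, then
$\ \exp(-e^{Ct}\Phi)\le\Pr[T_S>t]\le\exp(-e^{-Ct}\Phi)$.
\item[(b)] $\Pr[\#_tS<\delta\Phi]\le\exp(-\delta\Phi)$.
\end{enumerate}
If $\calC$ respects finite density, then $t_0$ may be chosen arbitrarily, with $C$ and $\delta$ depending on it. In that case the lower bound in (a) holds for all $t>0$ with a single constant $C$.
\end{thm}

\begin{proof}
The idea is as follows. While the total count is $O(n)$, each molecule reacts at rate $O(1)$. Over a time $t$, consumption therefore costs each monomial only a factor $e^{-O(t)}$. A single reaction also changes $\Phi_S$ very little, so $e^{-\Phi_S}$ nearly solves the backward equation for $\Pr[T_S>t]$. This gives the upper bounds, and Jensen's inequality gives the lower bound. Lastly, the total count is so unlikely to grow large in a short time that this event is negligible next to every probability in the statement.

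In Steps 1 and 2 we fix an arbitrary $M\ge1$, and constants may depend on $M$.

\medskip\noindent\emph{Step 1: upper bounds inside $B_M$.}
Fix any $t_*>0$. We show that there are $C_1>0$ and $c_1\in(0,1]$ such that, for all $t\le t_*$,
\begin{align}
 \Pr[T_S>t,\ \tau_M>t]&\le\exp(-e^{-C_1t}\Phi)\qquad\text{if }\vi(S)=0,\label{eq-upA}\\
 \E\big[e^{-\#_tS};\ \tau_M>t\big]&\le\exp(-c_1\Phi).\label{eq-upB}
\end{align}
For~\eqref{eq-upA}, let $B=\{\vc\in B_M:\vc(S)=0\}$ and $R'=R\setminus R_S$. For~\eqref{eq-upB}, let $B=B_M$ and $R'=R$.

Let $\eta$ be an upper bound on both of the nonnegative differences
\[
 \Phi_S(\vc-\vr+\vp,s)-\Phi_S(\vc-\vr,s),\qquad \Phi_S(\vc,s)-\Phi_S(\vc-\vr,s),
\]
over all $\vc\in B$, $s\in[0,t]$, and applicable $\beta\in R'$. By Lemma~\ref{lem-forms}(ii) we may take $\eta=O(1)$. For~\eqref{eq-upA} we may take $\eta=O(t)$, because $\phi_0$ then contributes to neither difference. By Lemma~\ref{lem-forms}(iii) there is $C_0$ such that $\sum_\beta D_\beta\phi_m\le C_0\phi_m$ on $B_M$ for all $m\le K$. Put
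\[
 \mu=e^{-\eta},\qquad\lambda=e^{\eta}C_0,\qquad\Psi(\vc,s)=e^{-\lambda s}\,\Phi_S(\vc,\mu s).
\]
The corresponding differences of $\Psi$ also lie in $[0,\eta]$.

For $x,y\in[0,\eta]$, the mean value theorem gives $1-e^{-(x-y)}=e^{\xi}(x-y)$ with $|\xi|\le\eta$. Hence $1-e^{-(x-y)}\ge\mu x-e^\eta y$. Applying this to each reaction, we get on $B$
\begin{equation}\label{eq-jump}
 \sum_{\beta\in R'}\rho_\beta(\vc)\Big(1-e^{-(\Psi(\vc-\vr+\vp,s)-\Psi(\vc,s))}\Big)\ \ge\ \mu\sum_{\beta\in R'}A_\beta\Psi-\lambda\Psi .
\end{equation}
On the other hand,
\begin{equation}\label{eq-time}
 \partial_s\Psi=\mu e^{-\lambda s}\sum_{m=0}^{K-1}\frac{(\mu s)^m}{m!}\,\phi_{m+1}-\lambda\Psi .
\end{equation}

For~\eqref{eq-upB}, let $F=e^{-\Psi}$. The left side of~\eqref{eq-jump} is $-LF/F$. We have $\sum_{\beta\in R}A_\beta\phi_m\ge\phi_{m+1}$ for every $m\ge0$, so the right side of~\eqref{eq-jump} is at least~\eqref{eq-time}.

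For~\eqref{eq-upA}, let $F=e^{-\Psi}$ where $\vc(S)=0$, and $F=0$ elsewhere. Now $-LF/F$ equals $\phi_1$ plus the left side of~\eqref{eq-jump}. The summand $\phi_1$ is at least the term $m=0$ of~\eqref{eq-time}. The other terms are covered because $\sum_{\beta\in R'}A_\beta\phi_m=\phi_{m+1}$ for $m\ge1$.

In both cases $-LF/F\ge\partial_s\Psi$, that is, $LF\le\partial_sF$ on $B\times[0,t]$. By Dynkin's formula, $F(\bX_s,t-s)$ stopped on leaving $B$ is a nonnegative supermartingale. The left sides of~\eqref{eq-upA} and~\eqref{eq-upB} are therefore at most $e^{-\Psi(\vi,t)}$. Since $\Psi(\vi,t)\ge e^{-\lambda t-K\eta}\Phi$, both bounds follow.

\medskip\noindent\emph{Step 2: the lower bound inside $B_M$.}
Let $\vi(S)=0$. We show that, after enlarging $C_1$, for all $t>0$,
\begin{equation}\label{eq-low}
 \Pr[T_S>t\wedge\tau_M]\ge\exp(-e^{C_1t}\Phi).
\end{equation}
Let $\bY_s$ be the chain with reactions $R\setminus R_S$ started from $\vi$, and let $\tau'$ be its exit time from $B_M$. Up to time $T_S$, the chain $\bX$ is $\bY$ killed at rate $\phi_1$. Put $y_m(s)=\E[\phi_m(\bY_s);\,s<\tau']$. By Jensen's inequality,
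\[
 \Pr[T_S>t\wedge\tau_M]=\E\Big[\exp\Big(-\int_0^{t\wedge\tau'}\phi_1(\bY_s)\,ds\Big)\Big]\ge\exp\Big(-\int_0^ty_1(s)\,ds\Big).
\]
Since $D_\beta\phi_m\ge0$, Dynkin's formula gives
\begin{equation}\label{eq-y}
 y_m(s)\le\phi_m(\vi)+\int_0^sy_{m+1}(v)\,dv\qquad(m\ge1).
\end{equation}
By the choice of $K$ and Lemma~\ref{lem-forms}(iv), $y_{K+1}\le C'(y_1+\dots+y_K)$ for a constant $C'$. Let $V=\sum_{m=1}^K\phi_m(\vi)$. Summing~\eqref{eq-y} over $m\le K$ and applying Gronwall's inequality, we obtain $y_{K+1}(s)\le C'Ve^{(C'+1)s}$. Iterating~\eqref{eq-y} now yields
\[
 \int_0^ty_1(s)\,ds\le\Phi+C'Ve^{(C'+1)t}\frac{t^{K+1}}{(K+1)!}.
\]
For $m\le K$ we have $t^{K+1}/(K+1)!\le te^t\cdot t^m/m!$. The right side is thus at most $(1+C'te^{(C'+2)t})\Phi\le e^{(2C'+2)t}\Phi$, which proves~\eqref{eq-low}.

If $\calC$ respects finite density, take $M=\hat c$ and $t_*=t_0$. Then $\tau_M=\infty$. Part (a) follows from~\eqref{eq-upA} and~\eqref{eq-low}. Part (b), with $\delta=c_1/2$, follows from~\eqref{eq-upB} and Markov's inequality.

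\medskip\noindent\emph{Step 3: general CRNs.}
Suppose first that $\Phi=0$. Then (b) is trivial. By~\eqref{eq-low}, for every $M$, the species $S$ almost surely does not appear by time $t\wedge\tau_M$. Every finite sequence of reactions stays in some $B_M$, so $\Pr[T_S>t]=1$ and (a) holds.

Now let $\Phi>0$ and $t\le1$. Let $K'\ge K$ be an integer bounding $g+\|\vu\|$ for all exponents of $\phi_0,\dots,\phi_K$. Some binomial coefficient in $\Phi$ is at least $1$, and $\vi\in B_1$. Hence
\[
 c_2(t/n)^{K'}\le\Phi\le C_2n,
\]
with constants $c_2,C_2>0$ that do not involve $M$. If $t\le\min(\frac12,c_2,e^{-3C_2})$, then each of $t$, $c_2$, $t/n$ and $e^{-3\Phi}$ is at least $t^n$. So $t\Phi e^{-3\Phi}\ge t^{(K'+3)n}$. Choose $M$ by Lemma~\ref{lem-escape} with $J=K'+3$. For all $t$ below a constant,
\begin{equation}\label{eq-escape}
 \Pr[\tau_M\le t]\le t\Phi e^{-3\Phi}.
\end{equation}

Take $C_1,c_1$ for this $M$ and $t_*=1$. Choose $t_0\le c_1/4$ so small that~\eqref{eq-escape} holds for $t\le t_0$ and $e^{C_1t_0}\le2$. For $0\le y\le2\Phi$, the inequalities $1+x\le e^x$ and $xe^{-x}\le1-e^{-x}$ at $x=t\Phi$ give
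\[
 e^{-y}+t\Phi e^{-3\Phi}\le e^{-y+t\Phi},\qquad e^{-y}-t\Phi e^{-3\Phi}\ge e^{-y-t\Phi}.
\]
Combining these with~\eqref{eq-upA}, \eqref{eq-low} and~\eqref{eq-escape},
\[
 \exp\big(-(e^{C_1t}+t)\Phi\big)\le\Pr[T_S>t]\le\exp\big(-(e^{-C_1t}-t)\Phi\big).
\]
This gives (a) with $C=C_1+4$. In the same way,~\eqref{eq-upB} and Markov's inequality give $\Pr[\#_tS<c_1\Phi/2]\le e^{-(c_1/2-t)\Phi}$. This gives (b) with $\delta=c_1/4$.
\end{proof}

In the corollaries, $t_0$ is a sufficiently small constant depending only on $\calC$.

\begin{cor}\label{cor-char}
Let $\calC$ be any CRN and fix $t\in(0,t_0]$. If $\calC$ respects finite density, any $t>0$ is allowed. Let $I$ be a set of initial configurations, each run in volume $n=\|\vi\|$. The following are equivalent.
\begin{enumerate}
\item[(i)] There are $\epsilon,\delta>0$ such that $\Pr[(\forall S\in\Lambda^*_\vi)\ \#_tS\ge\delta n]\ge1-2^{-\epsilon n}$ for all but finitely many $\vi\in I$.
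\item[(ii)] There is $\alpha>0$ such that $\Lambda^*_\vi\subseteq\cl([\vi]_\alpha)$ for all but finitely many $\vi\in I$.
\end{enumerate}
In particular, (i) holds for every CRN when $I$ is the set of $\alpha$-dense configurations.
\end{cor}

\begin{proof}
Assume (ii) and let $S\in\Lambda^*_\vi$. By Lemma~\ref{lem-K}, $\Phi_S$ contains a monomial $f_{\vu,0}$ with $[\vu]\subseteq[\vi]_\alpha$. Hence $\Phi_S(\vi,t)=\Omega(n)$. Theorem~\ref{thm-main}(b) and the union bound give (i).

Assume (i). By Lemma~\ref{lem-escape}, or by finite density, there is $M$ with $\Pr[\tau_M\le t]\le2^{-n}$. Let $W$ be the total count of the species outside $\cl([\vi]_\alpha)$, so that $W(\vi)\le|\Lambda|\alpha n$. A reaction that increases $W$ must have a reactant outside $\cl([\vi]_\alpha)$. Therefore $LW\le C'W$ on $B_M$, with $C'$ independent of $\alpha$ and $\vi$. By Dynkin's formula and the inequalities of Gronwall and Markov, every $S\notin\cl([\vi]_\alpha)$ satisfies
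\[
 \Pr[\#_tS\ge\delta n]\le e^{C't}|\Lambda|\alpha/\delta+2^{-n}.
\]
Choose $\alpha$ so that the first term is at most $\frac12$. For large $n$, (i) then shows that no such $S$ is producible.
\end{proof}

\begin{cor}\label{cor-dense}
Fix any CRN and $\alpha>0$. Let $\vi$ be $\alpha$-dense with $\|\vi\|=n$, let $S\in\Lambda^*_\vi\setminus[\vi]$, and let $d=d_{[\vi]}(S)$. There is $a=\Theta(1)$, determined by $S$ and $\vi/n$, such that
\[
 -\ln\Pr[T_S>t]=a\,nt^d+O(nt^{d+1}+t)\qquad(0<t\le t_0).
\]
The implied constants depend only on $\calC$ and $\alpha$. In particular, for every $s>0$,
\[
 \Pr\big[(an)^{1/d}\,T_S>s\big]=e^{-s^d}+o(1)\qquad(n\to\infty).
\]
\end{cor}

\begin{proof}
Since $\vi(S)=0$, only terms with $m\ge1$ contribute to $\Phi_S(\vi,t)$. At $\vi$, monomials with $g\ge1$ are $O(1)$, and monomials with $[\vu]\not\subseteq[\vi]$ vanish. Each remaining monomial equals
\[
 n\prod_X\frac{(\vi(X)/n)^{\vu(X)}}{\vu(X)!}+O(1),
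\]
and the product is $\Theta(1)$. By Lemma~\ref{lem-K}, such monomials first occur in $\phi_d$, and $d\le K$. So $\Phi_S(\vi,t)=ant^d+O(nt^{d+1}+t)$. Apply Theorem~\ref{thm-main}(a).
\end{proof}

If all reactions have at most two reactants, a species of depth $j$ has $d\le2^j-1$. From a dense configuration, all producible species therefore appear within time $O(n^{-1/(2^{|\Lambda|-1}-1)})$, in probability. The chain of reactions $2X_j\to X_{j+1}$ considered in~\cite{Doty} attains this exponent.

\begin{cor}\label{cor-timer}
Let $\calC$ respect finite density. For each volume $n$, let $\|\vi_n\|\le n$ and $\vi_n(S)=0$, and put $p_n=\Phi_S(\vi_n,1)$. Then $T_S\to\infty$ in probability if and only if $p_n\to0$. Moreover $\Pr[T_S<c\ln(1/p_n)]\le\sqrt{p_n}$ for a constant $c>0$.
\end{cor}

\begin{proof}
Theorem~\ref{thm-main} gives $\Pr[T_S>1]\le\exp(-e^{-C}p_n)$. For all $t$ it also gives $\Pr[T_S\le t]\le e^{Ct}\Phi_S(\vi_n,t)\le e^{(C+K)t}p_n$. Take $c=1/(2C+2K)$.
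\end{proof}

Suppose each initial count is either $O(1)$ or $\Omega(n)$. Then each monomial is $0$ or of the order of an integer power of $n$. So $p_n\to0$ forces $p_n=O(1/n)$, and any such timer has delay $\Omega(\log n)$.

\section{CRNs that explode}\label{sec-explode}

We now show that $t_0$ cannot be made arbitrary for all CRNs. Both constructions use the reaction $2X\xrightarrow{2}3X$, and no other reaction changes the count $x$ of $X$. The time spent at count $x$ is $nE_x/(x(x-1))$, where the $E_x$ are independent exponential variables of mean $1$. Starting from $n-O(1)$ copies, the explosion time has mean $1+O(1/n)$ and variance $O(1/n)$. It is therefore less than $2$ with probability tending to $1$.

\begin{prop}\label{prop-polya}
Consider the reactions
\[
 2X\xrightarrow{2}3X,\qquad X+Y\to X+2Y,\qquad 2Y\to S,
\]
started from $\vi_n=Y+(n-1)X$. Then $\Phi_S(\vi_n,2)=O(1/n)$, but $\Pr[T_S\le2]\to1$.
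\end{prop}

\begin{proof}
By~\eqref{eq-A} and induction on $m\ge1$, every exponent $(\vu,g)$ of $\phi_m$ has $\vu(Y)\ge1$, and has $\vu(Y)\ge2$ if $g=0$. Since $\vi_n(Y)=1$, each monomial is at most $1/n$ at $\vi_n$.

Let $y$ be the count of $Y$. The first two reactions have rates in the ratio $(x-1):y$. So the successive values of $(x-1,y)$ form a P\'olya urn, which is killed when the third reaction occurs. In a P\'olya urn the ratio $y/(x-1)$ almost surely has a limit in $(0,\infty)$. The killing probability per step, $\binom y2/\big(x(x-1)+xy+\binom y2\big)$, thus has a positive limit. Hence $S$ almost surely appears after finitely many reactions, which is before the explosion.
\end{proof}

No other computable expression can take the place of $\Phi_S$, because halting of two-counter machines is undecidable~\cite{Min}. The next construction borrows from~\cite{SCWB} the idea of testing for zero with a slow reaction, so that the error probabilities are summable.

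\begin{thm}\label{thm-undec}
From a two-counter machine one can compute a CRN, with at most four reactants per reaction, that behaves as follows when started from $Q_0+Z+(n-2)X$ in volume $n\to\infty$. If the machine halts from empty counters, then $\Pr[T_S\le2]\to1$. Otherwise $\Pr[T_S<\infty]\to0$.
\end{thm}

\begin{proof}
Represent the counters by species $Y_1,Y_2$ and instruction $q$ by a species $Q_q$. Let $Q_0$ be the first instruction and $S$ the halting instruction. Include $2X\xrightarrow{2}3X$. A \emph{slow} reaction has rate constant $1$ and an additional $X+Z$ on both sides.

The instruction ``increment counter $j$ and go to $q'$'' becomes the slow reaction $Q_q\to Q_{q'}+Y_j$. The instruction ``decrement counter $j$ and go to $q'$, or go to $q''$ if it is zero'' becomes the two slow reactions $Q_q\to Q'_q$ and $Q'_q\to Q_{q''}$, together with
\[
 Q'_q+Y_j+2X\xrightarrow{2}Q_{q'}+2X .
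\]
Until $S$ appears, exactly one slow reaction is applicable, and its rate is $x/n^2$. The integral of $x/n^2$ up to the explosion is $\sum_xE_x/(n(x-1))$, which is almost surely infinite. So before the explosion, either $S$ appears or infinitely many instructions are executed.

The simulation errs only if $Q'_q\to Q_{q''}$ occurs while $Y_j$ is present. In that situation the decrement has rate at least $x(x-1)/n^3$. Since $x$ never decreases, a test begun at count $x$ errs with probability at most $n/(x-1)$. Each test begins with a slow reaction, so the expected number of tests begun at count $x$ is at most $1/(n(x-1))$. The probability of any error is therefore at most $\sum_{x\ge n-2}(x-1)^{-2}=O(1/n)$. If there is no error, $S$ appears before the explosion exactly when the machine halts.
\end{proof}

\section{Protocols whose number of states grows}\label{sec-states}

So far the CRN has been fixed. We now consider population protocols that may depend on $n$. There are $n$ agents, all initially in the same state, and a transition function $\Lambda^2\to\Lambda^2$. Each ordered pair of distinct agents interacts at rate $1/(2n)$. This is a CRN in volume $n$ in which each agent interacts at rate $1-1/n$. Depth is measured from the initial state. Let
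\[
 \chi=\sum_{l\ge1}2^{-l}\log_2(2^{l+1}-2)=3+\sum_{l\ge1}2^{-l}\log_2(1-2^{-l})=2.364\ldots
\]
The first four terms of the second series show that $\chi<2.37$.

\begin{thm}\label{thm-depth}
For every $\epsilon\in(0,1)$ there are $t,c>0$ such that the following hold for all large $n$.
\begin{enumerate}
\item[(a)] If $\chi2^m\le(1-\epsilon)\log_2n$, then in every protocol, every state $S$ of depth at most $m$ satisfies $\Pr[\#_tS\ge n^c]\ge1-\exp(-n^c)$.
\item[(b)] If $\chi2^m\ge(1+\epsilon)\log_2n$, then some protocol has a producible state $S$ of depth at most $m$ with $\Pr[T_S<\infty]\le9n^{-\epsilon}$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $a_0(s)=e^{-s}$ and $a_j(s)=\frac12\int_0^se^{-(s-v)}a_{j-1}(v)^2\,dv$. By induction,
\[
 a_j(s)=\gamma_j\,e^{-s}(1-e^{-s})^{2^j-1},\qquad \gamma_j=\prod_{l=1}^j(2^{l+1}-2)^{-2^{j-l}} .
\]
In particular $a_j\le a_{j-1}\le1$. Since $\sum_{l>j}2^{j-l}(l+1)=j+3$,
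\begin{equation}\label{eq-gamma}
 2^{-\chi2^j}\le\gamma_j\le2^{j+3}\,2^{-\chi2^j}.
\end{equation}

(a) Choose $t$ with $1-e^{-t}\ge2^{-\epsilon/2}$. Put $c=\epsilon/7$, $\theta=n^{-c}$ and $h=n^{3c}$, and let $\kappa,q$ be as in Lemma~\ref{lem-lower}. Define
\[
 z_j(s)=q^{2^{j+1}-1}\,n\,a_j(s)-(j+1)(h+1)+1,
\]
which decreases with $j$. For each state of positive finite depth, choose two \emph{parents}: states of smaller depth, possibly equal, whose interaction produces it. The state $S$ and its ancestors number at most $2^{m+1}$. We show by induction on depth that each of them, if its depth is $j$, has count at least $z_j(s)$ for all $s\le t$. Each state adds $\exp(-\theta e^{-\kappa t}h)$ to the failure probability.

For the initial state this is Lemma~\ref{lem-lower} with $b=0$. Consider a state of depth $j\ge1$. Until the bound for one of its parents fails, it is produced at rate at least
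\[
 b(s)=\frac{\max(z_{j-1}(s)-1,\,0)^2}{2n}\ \ge\ \frac n2\,q^{2^{j+1}-2}a_{j-1}(s)^2-j(h+1).
\]
Here we used $\max(x-y,0)^2\ge x^2-2ny$ for $0\le x\le n$ and $y\ge0$. Lemma~\ref{lem-lower} now gives the lower bound $z_j(s)$, completing the induction.

We have $2^m\le\log_2n$ and $q=1-O(n^{-c})$, so $q^{2^{m+1}}\to1$. By~\eqref{eq-gamma}, $na_m(t)\ge e^{-t}n^{\epsilon/2}$. Thus $z_m(t)\ge n^c$ for large $n$. The total failure probability is $2^{m+1}\exp(-\Omega(n^{2c}))\le\exp(-n^c)$.

(b) We may take $m$ minimal, so that $N=2^m=O(\log n)$. Use states $X_0,\dots,X_m,W$, with initial state $X_0$ and $S=X_m$. Let $X_j+X_j\to X_{j+1}+W$ for $j<m$, and let every other interaction yield $W+W$. Then $S$ is producible. It appears only if some $N$ agents play a complete knockout tournament in which no player has any other interaction while still in the tournament.

There are at most $n^N/2^{N-1}$ tournament trees with leaves labeled by distinct agents. By the hook length formula for trees~\cite[\S5.1.4]{Knu}, the $N-1$ matches of one tree can be played in $(N-1)!/\prod_{l=1}^m(2^l-1)^{2^{m-l}}$ orders. When $r$ players remain, the next interaction involving any of them is a prescribed match with probability at most $1/(r(n-N))$. Multiplying over $r=N,\dots,2$ and using~\eqref{eq-gamma},
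\[
 \Pr[T_S<\infty]\le n\Big(\frac n{n-N}\Big)^{N-1}\frac{\gamma_m}{N}\le9n\,2^{-\chi N}\le9n^{-\epsilon}.\qedhere
\]
\end{proof}

The threshold for depth is thus $\log_2\log_2n-\log_2\chi+o(1)$. The protocol in (b) spends a state on $W$, and it usually never signals. To obtain a timer with fewer states that always signals, we use the resetting hierarchy of~\cite{GGS}, a relative of the junta election of~\cite{GS}.

\begin{thm}\label{thm-states}
There are $t,c>0$ such that the following hold for all large $n$.
\begin{enumerate}
\item[(a)] In every protocol with at most $\log_2\log_2n-\frac14$ states, all producible states have count at least $n^c$ at time $t$, with probability at least $1-\exp(-n^c)$.
\item[(b)] Some protocol with $\lceil\log_2\log_2n+\frac12\rceil$ states has a state $S$ with $\Pr[T_S<\infty]=1$ and $\Pr[T_S\le n^c]\le n^{-c}$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Every producible state has depth at most $m=|\Lambda|-1$, and
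\[
 \chi2^m\le2.37\cdot2^{-5/4}\log_2n<0.997\log_2n .
\]
Apply Theorem~\ref{thm-depth}(a) and the union bound, decreasing $c$.

(b) Call the states $X_0,\dots,X_m$, with initial state $X_0$ and $S=X_m$. Let $X_j+X_j\to X_{j+1}+X_0$ for $j<m$, and let every other interaction yield $X_0+X_0$. Every configuration has at least $n/(m+1)\ge2^m$ agents in some state, and these can produce $S$. The chain is finite, so $T_S<\infty$ almost surely.

Put $\omega=0.373$ and $H_j=\max(1.98\,n\,\omega^{2^j},\,n^{1/4})$. Let $\zeta$ be the first time at which the count of $X_j$ exceeds $H_j$ for some $1\le j<m$. Before $\zeta$, each $X_j$ with $2\le j\le m$ is produced at rate at most
\begin{equation}\label{eq-H}
 \frac{H_{j-1}^2}{2n}=\max\Big(0.99\cdot1.98\,n\,\omega^{2^j},\ \tfrac12n^{-1/2}\Big)\le0.99H_j .
\end{equation}
When the count of $X_1$ is at least $0.995H_1>0.274n$, it is produced at rate at most $0.726^2n/2<0.99H_1$. So Lemma~\ref{lem-upper} applies to each of $X_1,\dots,X_{m-1}$, and $\Pr[\zeta\le n]\le\exp(-\Omega(n^{1/4}))$.

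Finally, $2^m\ge2^{-1/2}\log_2n$ and $2^{-1/2}\log_2(1/\omega)>1.005$. By the middle expression in~\eqref{eq-H}, $S$ is produced at rate at most $2n^{-0.005}$ before $\zeta$. Any $c\le0.002$ therefore works.
\end{proof}

\section{Conclusion}\label{sec-concl}

Finite density is not needed in Doty's theorem, and density can be replaced by a condition that is both necessary and sufficient. Corollary~\ref{cor-char} does not cover CRNs that violate finite density when they are observed after time $t_0$. Theorem~\ref{thm-undec} shows that first production is undecidable there. We have not proved the same for the property of reaching count $\Omega(n)$, or for CRNs with at most two reactants per reaction.

The two bounds in Theorem~\ref{thm-states} leave at most one number of states undecided for each $n$. We do not know the exact additive constant. The stationary concentrations of the resetting hierarchy suggest the value $1-\log_2\log_2(1/z)\approx0.43$, where $\sum_{j\ge0}z^{2^j}=\frac12$. We leave this as a conjecture.

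\newpage
\appendix
\noindent{\LARGE\bfseries Technical appendix}

\section{Properties of forms}

\begin{lem}\label{lem-forms}
Fix $\calC$, a form $f$, and $M\ge1$. There is a constant $C$ such that, for all $n$, all $\vc\in B_M$, and all reactions $\beta=(\vr,\vp,k)$:
\begin{enumerate}
\item[(i)] $f(\vc)\le Cn$.
\item[(ii)] If $\beta$ is applicable, then $f(\vc-\vr+\vp)-f(\vc-\vr)$ and $f(\vc)-f(\vc-\vr)$ lie in $[0,C]$.
\item[(iii)] $0\le D_\beta f(\vc)\le Cf(\vc)$.
\item[(iv)] If $(\vu,g)\le(\vu',g')$, then $f_{\vu',g'}(\vc)\le M^{\|\vu'-\vu\|}f_{\vu,g}(\vc)$.
\end{enumerate}
\end{lem}

\begin{proof}
It suffices to treat $f=f_{\vu,g}$. Part (iv) follows from $\binom{\vc}{\vu'}\le\binom{\vc}{\vu}\|\vc\|^{\|\vu'-\vu\|}$. Part (i) follows by comparing with $f_{\mathbf0,0}=n$.

For (ii), let $b$ bound $\|\vr\|$ and $\|\vp\|$. Up to the factor $n^{1-g-\|\vu\|}$, each difference counts the sets of composition $\vu$ that contain one of at most $b$ specified molecules. There are at most $b(Mn+b)^{\|\vu\|-1}$ such sets.

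For (iii), note that $\binom{\vc}{\vr}\big(\binom{\vc}{\vu}-\binom{\vc-\vr}{\vu}\big)$ counts intersecting pairs of sets with compositions $\vr$ and $\vu$. A set of composition $\vu$ meets at most $\|\vu\|(Mn)^{\|\vr\|-1}$ sets of composition $\vr$. Hence $D_\beta f\le k\|\vu\|M^{\|\vr\|-1}f$.
\end{proof}

\begin{lem}\label{lem-K}
The integer $K$ of Section~\ref{sec-main} exists. If $d=d_\Delta(S)$ is finite, then $d$ is the least $m$ for which $\phi_m$ has an exponent $(\vu,0)$ with $[\vu]\subseteq\Delta$. Moreover $d\le K$.
\end{lem}

\begin{proof}
If $K$ did not exist, we could choose one exponent from each of $\phi_2,\phi_3,\dots$ so that none dominates an earlier one. Dickson's lemma says that $\N^\Lambda\times\N$ contains no such infinite sequence.

For $\beta\notin R_S$ and $\mathbf0\ne\vw\le\min(\vu,\vp)$, call $(\vr+\vu-\vw,\,g+\|\vw\|-1)$ the \emph{$(\beta,\vw)$-successor} of $(\vu,g)$. By~\eqref{eq-A}, for $m\ge1$ the exponents of $\phi_{m+1}$ are exactly the successors of those of $\phi_m$. Let $U$ be the set of pairs that dominate an exponent of one of $\phi_1,\dots,\phi_K$.

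We claim that $U$ is closed under successors. Let $(\vu',g')\ge(\vu,g)$, where $(\vu,g)$ is an exponent of $\phi_m$ with $1\le m\le K$. Consider the $(\beta,\vw')$-successor of $(\vu',g')$, and put $\vw=\min(\vw',\vu)$. Then $\vu-\vw\le\vu'-\vw'$. If $\vw=\mathbf0$, this successor dominates $(\vu,g)$. Otherwise it dominates the $(\beta,\vw)$-successor of $(\vu,g)$, which is an exponent of $\phi_{m+1}$ and so lies in $U$. This proves the claim. It follows that $U$ contains the exponents of every $\phi_m$ with $m\ge1$.

If $S\in\Delta$, then $d=0$ and the lemma is clear. Let $S\notin\Delta$. Exponents with $g=0$ arise from successors with $\|\vw\|=1$, and these are derivation steps. So $(\vu,0)$ is an exponent of $\phi_m$, for $m\ge1$, exactly when $\vu$ is obtained from $S$ in $m$ steps of which only the first uses a reaction in $R_S$.

A shortest derivation has this shape. Indeed, if a later step used a reaction in $R_S$, then that step and its descendants would give a shorter derivation of $S$. This identifies $d$. The resulting exponent of $\phi_d$ lies in $U$, so it dominates an exponent of some $\phi_m$ with $m\le K$. That exponent also has $g=0$ and support in $\Delta$, whence $d\le m\le K$.
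\end{proof}

\section{Chernoff bound for the total count}

\begin{lem}\label{lem-escape}
For every CRN and integer $J\ge1$ there are $M\ge1$ and $t_1>0$ such that $\Pr[\tau_M\le t]\le t^{Jn}$ for all $n$, all $\vi$ with $\|\vi\|\le n$, and all $t\le t_1$.
\end{lem}

\begin{proof}
Let $b\ge1$ bound $\|\vp\|$ for all reactions, and let $M=1+2Jb$. Leaving $B_M$ takes at least $2Jn$ reactions. By Lemma~\ref{lem-forms}(i), the total rate in $B_M$ is at most $Cn$ for a constant $C$. Comparison with a Poisson process gives
\[
 \Pr[\tau_M\le t]\le\frac{(Cnt)^{2Jn}}{(2Jn)!}\le\Big(\frac{eCt}{2J}\Big)^{2Jn}.
\]
This is at most $t^{Jn}$ when $t\le(2J/(eC))^2$.
\end{proof}

\section{Chernoff bounds for the count of one state}

In both lemmas, $Z_s$ is the count of one state in a protocol as in Section~\ref{sec-states}, and $\zeta$ is a stopping time.

\begin{lem}\label{lem-lower}
Let $b\ge0$ be a continuous function. Suppose that at each time $s<\zeta$, the interactions that increase $Z$ have total rate at least $b(s)$. Let $t,\theta,h>0$, and put $\kappa=e^{2\theta}$ and $q=e^{-\theta-(\kappa-1)t}$. With probability at least $1-\exp(-\theta e^{-\kappa t}h)$,
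\[
 Z_s\ge q\Big(e^{-s}Z_0+\int_0^se^{-(s-v)}b(v)\,dv\Big)-h\qquad\text{for all }s\le t\wedge\zeta .
\]
\end{lem}

\begin{proof}
For $s\le t$, put $\lambda(s)=\theta e^{\kappa(s-t)}\le\theta$ and
\[
 G_s=\exp\Big(\lambda(0)Z_0-\lambda(s)Z_s+e^{-\theta}\int_0^s\lambda(v)b(v)\,dv\Big).
\]
A downward jump of $Z$ has size $j\le2$, so $e^{\lambda j}-1\le\kappa\lambda j$. Each agent interacts at rate at most $1$, so the sum of rate times size over downward jumps is at most $Z$. Before $\zeta$, the drift of $G$ divided by $G$ is therefore at most
\[
 -\kappa\lambda Z+\kappa\lambda Z-b(1-e^{-\lambda})+e^{-\theta}\lambda b\le0 .
\]
Thus $G_{s\wedge\zeta}$ is a nonnegative supermartingale with $G_0=1$. By the maximal inequality, $\ln G_s\le\lambda(0)h$ for all $s\le t\wedge\zeta$, except with probability $e^{-\lambda(0)h}$. Dividing by $\lambda(s)$ gives
\[
 Z_s\ge e^{-\kappa s}Z_0+e^{-\theta}\int_0^se^{-\kappa(s-v)}b(v)\,dv-h,
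\]
which implies the lemma.
\end{proof}

\begin{lem}\label{lem-upper}
There is an absolute constant $\theta>0$ with the following property. Let $n\ge1000$, $H>0$ and $Z_0=0$. Suppose that an interaction involving $j\ge1$ agents in the counted state decreases $Z$ by $j$, and that any other interaction increases $Z$ by at most $1$. Suppose also that before $\zeta$ we have $Z\le H$, and that $Z$ increases at rate at most $0.99H$ whenever $Z\ge0.995H$. Then
\[
 \Pr[Z_{t\wedge\zeta}>H]\le(1+e^\theta nt)\,e^{-\theta H/200}.
\]
\end{lem}

\begin{proof}
Consider a time before $\zeta$. If $Z\ge0.995H$, the sum of rate times size over downward jumps is $(1-1/n)Z\ge0.994H$. Hence
\[
 e^{-\theta Z}Le^{\theta Z}\le0.99H(e^\theta-1)-0.994H\,\frac{1-e^{-2\theta}}2,
\]
which is negative for a small enough absolute $\theta$. If $Z<0.995H$, then $Le^{\theta Z}\le ne^{\theta(0.995H+1)}$. Therefore $\E[e^{\theta Z_{t\wedge\zeta}}]\le1+nte^{\theta(0.995H+1)}$, and Markov's inequality gives the lemma.
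\end{proof}

\end{document}
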